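\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}

\title{Staggered schemes of arbitrary order and the critical depth in three-dimensional Darcy convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convection in a porous parallelepiped with two adiabatic lateral faces. A staggered scheme of arbitrary order $r$ is constructed in the primitive variables. It preserves incompressibility, the energy balance and the cosymmetry on any nonuniform grid. We prove that a continuum of steady states exists between the first two planar critical Rayleigh numbers, both for the equations and for the scheme on fine grids. Regular families are approximated with order $r$, and critical numbers with order $2r$. The two known scenarios of instability are shown to be separated by a unique critical depth, which explicit bounds determine within $5\%$ for every rectangular section. The family is born stable below this depth and unstable above it.
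\end{abstract}
\end{frontmatter}

\section*{Introduction}

Mimetic schemes retain identities of the differential problem, and in Darcy convection this decides which solutions can be computed at all. Lyubimov \cite{Lyu} found that the planar problem with conducting walls has a continuous family of steady states. Yudovich \cite{Yud91,Yud95} explained it by cosymmetry and analyzed the family near the onset of convection. A discretization that violates the cosymmetry may leave only isolated states.

Planar families were computed by the Galerkin method \cite{Gov} and by finite differences \cite{KT}. Karas\"ozen, Nemtsev and Tsybulin \cite{KNT} constructed a second-order staggered scheme for the three-dimensional problem. In their computations a stable family branches off in a box of small depth, and isolated regimes branch off in a deeper box. The highest-order cosymmetric difference schemes known to us are the fourth-order compact schemes of Selischev and Tsybulin \cite{ST23,ST25}, which treat the planar problem with a stream function. The change from planar to three-dimensional onset has been studied for particular sections in \cite{StTv,BLT,BS}. We know of no proof that discrete families converge, or that there is only one transition depth.

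The goal of this paper is to obtain any prescribed order in three dimensions and to replace these observations by theorems. We use the compatible spline spaces of \cite{BRSV,EH}. That Galerkin projection respects the cosymmetry is the idea behind \cite{Gov}, and Arakawa's Jacobian is known to be of Galerkin type \cite{Jes}. The new results are the existence of a continuum far from onset, the convergence and stability of the discrete families, and the theorem on the critical depth. The last of these holds for any simply connected section.

Section 1 states the problem and Section 2 describes the scheme. Existence and convergence of the families are proved in Section 3. Section 4 deals with the critical depth and with stability.

\section{Darcy convection}

\subsection{Equations in primitive variables}

Let $\Omega=(0,L_x)\times(0,L_z)$ be the section in the $(x,z)$ plane, and let $D$ be the box with this section and $0<y<L_y$. The velocity $v=(v^1,v^2,v^3)$, the pressure $p$ and the temperature deviation $\theta$ satisfy
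\begin{equation}\label{pde}
\kappa\dot v+v+\nabla p=\theta e,\qquad \nabla\cdot v=0,\qquad
\dot\theta+v\cdot\nabla\theta=\Delta\theta+\lambda v^3 .
\end{equation}
Here $e=(0,0,1)$, $\lambda$ is the Rayleigh number and $\kappa\ge0$ is the inertia coefficient. We impose the mixed conditions of \cite{KNT}: $v\cdot n=0$ on $\partial D$, $\theta_y=0$ for $y=0,L_y$, and $\theta=0$ on the other faces.

The $L_2$ product and norm are denoted by $(\cdot,\cdot)$ and $\|\cdot\|_0$. We put $\ip fg=(\nabla f,\nabla g)$ and $\|f\|=\|\nabla f\|_0$. Let $X$ be the space of $H^1(D)$ functions vanishing on the conducting faces. Let $Z$ be the space of solenoidal $L_2$ fields tangent to $\partial D$, and $P$ the orthogonal projector onto $Z$. The critical Rayleigh numbers $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of
\begin{equation}\label{crit}
\ip\theta\varphi=\lambda\,(P(\theta e),\varphi e)\qquad\forall\varphi\in X .
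\end{equation}

\subsection{Equations for the temperature and stream function}

A planar solution is independent of $y$ and has $v=(-\psi_z,0,\psi_x)$, with $\psi,\theta\in Y=H^1_0(\Omega)$. Define $G$ and $B$ on $Y$ by
\[
\ip{G\theta}\varphi=(\theta,\varphi_x),\qquad
\ip{B(f,g)}\varphi=\int_\Omega(f_xg_z-f_zg_x)\varphi\,dx\,dz .
\]
The operator $G$ is compact, injective and skew-adjoint, and $\|G\theta\|\le\|\theta\|_0$. The form $\ip{B(f,g)}\varphi$ is alternating in its three arguments. Planar steady states are given by $\psi=G\theta$ and
\begin{equation}\label{F}
F(\theta)\equiv\theta+\lambda G^2\theta+B(G\theta,\theta)=0 .
\end{equation}
The cosymmetry is the identity $\ip{F(\theta)}{G\theta}=0$.

We use the div--curl estimate \cite{CLMS}. For a solenoidal $w\in L_2(\mathbb R^d)$, $f\in H^1(\mathbb R^d)$ and bounded $g$, it states that $|\int(w\cdot\nabla f)g|\le C\|w\|_0\|\nabla f\|_0\|g\|_{BMO}$. A function $g\in Y$, extended by zero in $(x,z)$ and as a constant in $y$, has $\|g\|_{BMO}\le C\|g\|$ by Poincar\'e's inequality. Hence
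\begin{equation}\label{wente}
\|B(f,g)\|\le C\|f\|\|g\|,\qquad
|(w\cdot\nabla\theta_0,\varphi)|\le C\|\theta_0\|\,\|w\|_0\|\varphi\|
\end{equation}
for $f,g\in Y$, $w\in Z$, $\varphi\in X$ and Lipschitz $\theta_0\in Y$. The first bound is Wente's inequality.

Let $\mu_1<\mu_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$. Part (a) of the next lemma is classical \cite{Lyu,Yud91}.

\begin{lem}\label{basic}
(a) The planar critical numbers, that is, the reciprocal eigenvalues of $-G^2$, are the numbers $4\mu_j$, each taken twice.

(b) If $B(Gu,u)=0$, then $u=0$.

(c) For each $f\in Y$ the operator $B(f,\cdot)$ is compact.

(d) Solutions of \eqref{F} and eigenfunctions of \eqref{crit}, with their velocities, are smooth up to the boundary. Solutions of \eqref{F} that are bounded in $Y$ are bounded in every $C^k$.
\end{lem}

\begin{pf}
(a) The equation $G\theta=\theta/(2i\beta)$ means $\Delta\theta=2i\beta\theta_x$. The substitution $\theta=\chi e^{i\beta x}$ turns it into $-\Delta\chi=\beta^2\chi$.

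(b) Put $\psi=Gu$. Then $\psi_xu_z-\psi_zu_x=0$ almost everywhere. Multiplying by $z$ and integrating gives $0=(\psi_x,u)=\|\psi\|^2$, so $u=0$.

(c) For $f\in C_0^\infty$ we have $\|B(f,u)\|\le C_f\|u\|_0$. The general case follows by density and \eqref{wente}.

(d) Reflect $\theta$ and $\psi$ oddly, and $p$ evenly, across $z=0,L_z$. Reflect $\theta$ and $p$ evenly across $y=0,L_y$. The equations are preserved, and the only remaining boundaries are the planes $x=0,L_x$. In the planar problem $\psi\in H^2$, so $\Delta\theta\in L_{3/2}$ and $\theta\in W^{2,3/2}\subset W^{1,6}$. Then $\Delta\theta\in L_2$, and elliptic bootstrapping applies. For \eqref{crit} we bootstrap in $-\Delta\theta=\lambda(\theta-p_z)$, $\Delta p=\theta_z$, with $\theta=p_x=0$ on these planes. \qed
\end{pf}

\section{Spatial discretization}

\subsection{Grids and discrete operators}

Fix $r\ge1$ and take an arbitrary partition of each edge of $D$. Let $h$ be the largest step. No constant below depends on the ratios of the steps.

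On an edge, let $U$ be the space of $C^{r-1}$ splines of degree $r$. Let $U^0\subset U$ consist of the splines vanishing at both ends, and let $U'$ be the space of derivatives of elements of $U$. Denote the B-spline bases of $U$ and $U'$ by $S_i$ and $S_{i+1/2}$, and the Greville abscissae of $U$ by $x_i$. Then
\[
\Bigl(\sum_i c_iS_i\Bigr)'=\sum_i(d_1c)_{i+1/2}\,S_{i+1/2},\qquad
(d_1c)_{i+1/2}=\frac{c_{i+1}-c_i}{x_{i+1}-x_i}.
\]
The operators $d_2,d_3$ are defined in the same way. With factors ordered as $x,y,z$, set
\begin{gather*}
X_h=U^0\otimes U\otimes U^0,\qquad Q_h=U'\otimes U'\otimes U',\\
V_h=(U^0\otimes U'\otimes U')\times(U'\otimes U^0\otimes U')\times(U'\otimes U'\otimes U^0).
\end{gather*}
The unknowns are thus $\theta_{i,j,k}$, $v^1_{i,j+1/2,k+1/2}$, $v^2_{i+1/2,j,k+1/2}$, $v^3_{i+1/2,j+1/2,k}$ and $p_{i+1/2,j+1/2,k+1/2}$. For every $r$ these are the five types of nodes of \cite{KNT}, with one unknown per node.

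Put $Z_h=V_h\cap Z$. Let $P_h$ and $R$ be the orthogonal projectors of $L_2$ onto $Z_h$ and of $X$ onto $X_h$. The $L_2$ projector $\Pi'$ onto $U'$ satisfies $\|f-\Pi'f\|_0\le(h/\pi)^j\|f^{(j)}\|_0$ for $1\le j\le r$ and arbitrary knots \cite{SMS}. The projector $\Pi f=f(0)+\int_0^x\Pi'f'$ onto $U$ keeps both end values and satisfies $(\Pi f)'=\Pi'f'$. Tensor products of $\Pi$ and $\Pi'$ therefore map smooth elements of $X$ into $X_h$, and smooth elements of $Z$ into $Z_h$. For such elements they give
\begin{equation}\label{approx}
\|\theta-R\theta\|\le Ch^r,\qquad \|v-P_hv\|_0\le Ch^r .
\end{equation}
By density, $R\to I$ and $P_h\to P$ strongly as $h\to0$.

\subsection{Semi-discretization}

We seek $(v,p,\theta)\in V_h\times Q_h\times X_h$ such that, for all $w\in V_h$ and $\varphi\in X_h$,
\begin{equation}\label{scheme}
\begin{gathered}
(\kappa\dot v+v-\theta e,w)=(p,\nabla\cdot w),\qquad d_1v^1+d_2v^2+d_3v^3=0,\\
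(\dot\theta,\varphi)+\ip\theta\varphi+(v\cdot\nabla\theta,\varphi)=\lambda(v^3,\varphi).
\end{gathered}
\end{equation}
All integrands are piecewise polynomials and are integrated exactly by Gauss rules. The stencil width depends only on $r$.

The second equation says that $\nabla\cdot v=0$ pointwise. A functional on $V_h$ that vanishes on $Z_h$ has the form $(p,\nabla\cdot w)$. So the first two equations are equivalent to $v\in Z_h$, $\kappa\dot v+v=P_h(\theta e)$. Taking $w=\lambda v$ and $\varphi=\theta$ yields the exact energy balance
\begin{equation}\label{energy}
\tfrac12\tfrac{d}{dt}\bigl(\kappa\lambda\|v\|_0^2+\|\theta\|_0^2\bigr)
=2\lambda(v^3,\theta)-\lambda\|v\|_0^2-\|\theta\|^2 .
\end{equation}
If all six faces are conducting, one takes $X_h=U^0\otimes U^0\otimes U^0$, and both properties remain true.

\subsection{Discrete equations for the planar problem}

Let $Y_h=U^0\otimes U^0\subset Y$, and write $R$ also for the orthogonal projector of $Y$ onto $Y_h$. Put
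\begin{gather*}
G_h=RGR,\qquad K_h=-G_h^2,\qquad B_h(f,g)=RB(Rf,Rg),\\
F_h(\theta)=\theta-\lambda K_h\theta+B_h(G_h\theta,\theta).
\end{gather*}
The map $F_h$ is defined on all of $Y$, and its zeros lie in $Y_h$. The index $h=0$ will denote the continuous problem, with $R=I$.

\begin{thm}\label{mimetic}
For any $r$ and any grid, the planar fields form an invariant subspace of \eqref{scheme}. The planar steady states are the zeros of $F_h$, with $\psi=G_h\theta$. For all $\theta\in Y$,
\begin{equation}\label{cos}
\ip{F_h(\theta)}{G_h\theta}=0,\qquad
\ip{F_h(\theta)}\theta=\|\theta\|^2-\lambda\|G_h\theta\|^2 .
\end{equation}
Every planar critical number of the scheme has even multiplicity.
\end{thm}

\begin{pf}
Let a bar denote the average over $y$, and put $\bar w=(\overline{w^1},0,\overline{w^3})$. Averaging is an orthogonal projection in $X$ and in $L_2$. It maps $X_h$ and $Z_h$ into themselves, so it commutes with $R$ and $P_h$. For planar $v,\theta$, no term of the equations changes when $w\in Z_h$ and $\varphi\in X_h$ are replaced by their averages. This proves invariance.

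If $v\in Z_h$ is planar, then $\psi=\int_0^xv^3dx$ belongs to $U\otimes U^0$ and $\psi_z=-v^1$. Since $v^1(L_x,z)=0$, we have $\psi\in Y_h$. Conversely, every $\psi\in Y_h$ generates a field in $Z_h$. The steady equations therefore read $\psi=G_h\theta$, $F_h(\theta)=0$.

The remaining claims hold because $G_h$ is real and skew-adjoint and $\ip{B_h(f,g)}\varphi$ is alternating. \qed
\end{pf}

\section{The family of steady states}

Since $G$ is compact, $G_h\to G$ in norm. Let $\nu_{1,h}\le\nu_{2,h}$ be the first two pairs of reciprocal eigenvalues of $K_h$. Then $\nu_{j,h}\to4\mu_j$. For small $h$ the eigenspace $E$ of $\nu_{1,h}$ is therefore two-dimensional. We parametrize its unit circle by $\xi_\alpha$, so that
\[
G_h\xi_\alpha=\nu_{1,h}^{-1/2}\xi_{\alpha+\pi/2}.
\]
The complement $W=E^\perp$ is invariant under $G_h$. The operator $A=(I-\lambda K_h)|_W$ is positive definite for $0\le\lambda<\nu_{2,h}$.

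\begin{lem}\label{lim}
Let $h\to0$ along a sequence, which may be identically zero.

(a) If $u_h\rightharpoonup u$, then $G_hu_h\to Gu$ and $B_h(G_hu_h,u_h)\to B(Gu,u)$.

(b) If $\theta_h\to\theta$, then $F_h'(\theta_h)\to F'(\theta)$ in norm.

(c) For $\lambda$ in a bounded interval and small $h$, the zeros of $F_h$ are uniformly bounded.
\end{lem}

\begin{pf}
Parts (a) and (b) follow from \eqref{wente}, Lemma \ref{basic}(c), and the fact that $RTR\to T$ in norm for compact $T$.

For (c), suppose that $F_h(\theta_h)=0$ and $\|\theta_h\|\to\infty$. Pass to a subsequence with $u_h=\theta_h/\|\theta_h\|\rightharpoonup u$. By \eqref{cos}, $\lambda\|G_hu_h\|^2=1$, so $u\ne0$. Dividing the equation by $\|\theta_h\|^2$ and using (a) gives $B(Gu,u)=0$. This contradicts Lemma \ref{basic}(b). \qed
\end{pf}

The first existence result does not assume that the amplitude is small.

\begin{thm}\label{global}
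There is $h_0>0$ such that the following holds for $0\le h\le h_0$ and every $\lambda\in(\nu_{1,h},\nu_{2,h})$. The map $F_h$ has a compact connected set of zeros whose projection onto $E$ avoids the origin and meets every ray issuing from it.
\end{thm}

\begin{pf}
For $(a,w)\in\mathbb R\times W$ put $\theta=a\xi_\alpha+w$ and
\[
\Phi_{\alpha,\lambda}(a,w)=\bigl(\ip{F_h(\theta)}{\xi_\alpha},\ \Pi_WF_h(\theta)\bigr),
\]
where $\Pi_W$ is the orthogonal projector onto $W$. By Lemma \ref{lim}(a) for $h=0$, and by finite rank for $h>0$, this is a compact perturbation of the identity.

Let $0\le\lambda<\nu_{2,h}$. At a zero of $\Phi_{\alpha,\lambda}$ we have $F_h(\theta)=c\,\xi_{\alpha+\pi/2}$, which is orthogonal to $\theta$. The two identities \eqref{cos} become
\[
ca=0,\qquad (1-\lambda/\nu_{1,h})a^2+\ip{Aw}w=0 .
\]
If $a=0$, then $\theta=0$. If $a\ne0$, then $c=0$. So every zero of $\Phi_{\alpha,\lambda}$ is a steady state, and $a\neq0$ at the nontrivial ones.

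By Lemma \ref{lim}(c), the Leray--Schauder degree on a large ball is independent of $\lambda$. It equals $1$, because for $\lambda=0$ the only zero is the origin and the derivative there is the identity.

For $\nu_{1,h}<\lambda<\nu_{2,h}$ the derivative at the origin is $\operatorname{diag}(1-\lambda/\nu_{1,h},A)$. The origin is then isolated, uniformly in $\alpha$, and has index $-1$. Hence the degree is $2$ on a fixed spherical shell, for all $\alpha$.

The continuation theorem \cite{LS} gives a compact connected set of zeros $(\alpha,a,w)$ in this shell that covers $0\le\alpha\le2\pi$. On this set $a$ does not vanish, so it keeps its sign. The image of the set under $(\alpha,a,w)\mapsto\theta$ has the required properties. \qed
\end{pf}

For $L_x=2$, $L_z=1$ and $h=0$, the interval is $5\pi^2<\lambda<8\pi^2$. It contains the value $\lambda=60$ at which a family was computed in \cite{KNT}.

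Call a smooth simple closed curve of nonzero zeros of $F_h$ a \emph{regular family} if $\dim\ker F_h'=1$ at each of its points. For $h=0$, the branching described next is due to Yudovich \cite{Yud91,Yud95}. We need it uniformly in the grid.

\begin{thm}\label{onset}
There are $\delta,h_0>0$ such that, for $0\le h\le h_0$ and $0<\lambda-\nu_{1,h}<\delta$, the nonzero zeros of $F_h$ form a single regular family. On it, $\|\theta\|^2$ lies between two fixed positive multiples of $\lambda-\nu_{1,h}$.
\end{thm}

\begin{pf}
Let $h\to0$ and $\lambda\to4\mu_1$. By Lemma \ref{lim}, any sequence of zeros has a subsequence converging to a zero $\theta$ of $F$ with $\lambda=4\mu_1$. By \eqref{cos}, $\theta$ is a first eigenfunction. So $B(G\theta,\theta)=0$ and $\theta=0$. It is therefore enough to work in a fixed small ball.

Write $\theta=\xi+w$ with $\xi\in E$ and $w\in W$. Since the form is alternating and $\dim E=2$, we have
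\[
B_h(G_h\xi,\xi)=\|\xi\|^2b_h,
\]
where $b_h\in W$ does not depend on $\xi$. By Lemmas \ref{lim}(a) and \ref{basic}(b), $\|b_h\|$ stays away from zero. The implicit function theorem solves $\Pi_WF_h(\xi+w)=0$ by an analytic function
\[
w(\xi)=-\|\xi\|^2A^{-1}b_h+O(\|\xi\|^3),
\]
with all bounds uniform in $h$ and $\lambda$.

The reduced map $f(\xi)=F_h(\xi+w(\xi))\in E$ is orthogonal to $G_h\xi$ by \eqref{cos}. Hence $f=g(\xi)\xi$ with a scalar $g$. The second identity in \eqref{cos} gives
\begin{equation}\label{g}
\begin{gathered}
g=1-\frac{\lambda}{\nu_{1,h}}+\frac{\ip{Aw}w}{\|\xi\|^2}
=1-\frac{\lambda}{\nu_{1,h}}+c\|\xi\|^2+O(\|\xi\|^3),\\
\nabla g=2c\,\xi+O(\|\xi\|^2),\qquad c=\ip{A^{-1}b_h}{b_h}\ge\|b_h\|^2 .
\end{gathered}
\end{equation}
Thus $g$ has exactly one zero on each ray. This zero is simple and has the stated size. At it, $f'=\xi\,(\nabla g)^T$ has rank one, so $\dim\ker F_h'=1$. \qed
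\end{pf}

The next theorem applies at any Rayleigh number. Its proof combines the cosymmetric implicit function theorem of \cite{Yud96} with the approach of \cite{BRR} to nonsingular branches.

\begin{thm}\label{conv}
Fix $\lambda$, and let $\Gamma=\{\theta(\omega)\}$ be a regular family of \eqref{F}, parametrized by arc length. There is a neighborhood of $\Gamma$ in which, for all small $h$, the zeros of $F_h$ form exactly one smooth simple closed curve $\Gamma_h=\{\theta_h(\omega)\}$. Moreover,
\[
\max_\omega\bigl(\|\theta_h(\omega)-\theta(\omega)\|+\|v_h(\omega)-v(\omega)\|_0\bigr)\le Ch^r .
\]
\end{thm}

\begin{pf}
Write $\theta=\theta(\omega)$ and $\theta'=d\theta/d\omega$. Differentiating the cosymmetry identity at a zero gives $\ip{F'(\theta)u}{G\theta}=0$ for all $u$. The operator $F'(\theta)$ is Fredholm of index zero, and its kernel is spanned by $\theta'$. So its range is exactly $(G\theta)^\perp$. Consider the bordered map
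\[
\Psi_h(u,c)=\bigl(F_h(\theta+u)+c\,G\theta,\ \ip u{\theta'}\bigr),\qquad (u,c)\in Y\times\mathbb R .
\]
The derivative $\Psi_0'(0,0)$ is invertible. By Lemma \ref{lim}(b) and compactness of $\Gamma$, the inverses of $\Psi_h'(0,0)$ are bounded uniformly in $\omega$ and in small $h$. By \eqref{wente}, $\Psi_h'$ is uniformly Lipschitz.

Subtracting $RF(\theta)=0$, we write the residual as
\[
F_h(\theta)=(I-R)\theta+\lambda RG(G_h\theta-G\theta)
+R\bigl[B(G_h\theta,R\theta)-B(G\theta,\theta)\bigr].
\]
Also $\|G_h\theta-G\theta\|\le\|G\|\|(I-R)\theta\|+\|(I-R)G\theta\|$. Lemma \ref{basic}(d) and \eqref{approx} then give $\|F_h(\theta)\|\le Ch^r$.

By the contraction principle, $\Psi_h$ has a unique zero in a ball whose radius is independent of $h$ and $\omega$. This zero is $O(h^r)$ and depends smoothly and periodically on $\omega$. Put $\theta_h=\theta+u$. By \eqref{cos},
\[
c\,\ip{G\theta}{G_h\theta_h}=0 .
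\]
The second factor tends to $\|G\theta\|^2>0$ uniformly. Hence $c=0$, and $\theta_h$ is an exact discrete steady state.

Every point of a small tubular neighborhood of $\Gamma$ has a unique representation $\theta(\omega)+u$ with $u$ small and $u\perp\theta'(\omega)$. So $\Gamma_h$ is embedded and the neighborhood contains no other zeros. Finally, $\|v_h-v\|_0=\|G_h\theta_h-G\theta\|\le Ch^r$. \qed
\end{pf}

By Theorem \ref{onset}, the hypothesis of Theorem \ref{conv} holds for all $\lambda$ in an interval to the right of $4\mu_1$.

\section{Scenarios of instability}

\subsection{Critical Rayleigh numbers}

Problem \eqref{crit} splits into the planar problem and the problem for functions with $\bar\theta=0$. Let $\lambda_\perp$ be the first eigenvalue of the latter. Then $\lambda_1=\min(4\mu_1,\lambda_\perp)$.

In the next theorem $\Omega$ may be any bounded simply connected Lipschitz domain. Write $\mu=\mu_1$, let $\chi$ be the first Dirichlet eigenfunction with $\|\chi\|_0=1$, and put
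\[
\tau=\|\chi_x\|_0/\sqrt\mu\in(0,1),\qquad
\zeta(\tau)=1+\tfrac12\tau^2+\tfrac12\tau\sqrt{8+\tau^2}\in(1,3).
\]

\begin{thm}\label{depth}
There is a unique $L_*=L_*(\Omega)$ with the following properties.

(a) If $L_y<L_*$, then $\lambda_\perp>4\mu$. The first critical number is $4\mu$, it is exactly double, and its modes are planar.

(b) If $L_y>L_*$, then $\lambda_\perp<4\mu$, and every first critical mode depends on $y$.

For every section,
\begin{equation}\label{univ}
\frac{\pi}{\sqrt{3\mu}}<L_*\le\frac{\pi}{\sqrt{\mu\,\zeta(\tau)}}<\frac{\pi}{\sqrt\mu},
\end{equation}
and neither outer constant can be improved. For a rectangle, where $\tau=L_z/\sqrt{L_x^2+L_z^2}$, one also has
\begin{equation}\label{rect}
L_*\ge\frac{\pi}{\sqrt{\mu(1+2\tau)}} .
\end{equation}
\end{thm}

\begin{pf}
We have $\|P(\theta e)\|_0=\min_p\|\theta e-\nabla p\|_0$. Expanding in $\cos(n\pi y/L_y)$ gives $\lambda_\perp=\min_{n\ge1}\Lambda(n^2\pi^2/L_y^2)$, where for $s>0$
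\begin{gather*}
\Lambda(s)=\min_{0\ne f\in Y}\frac{\|f\|^2+s\|f\|_0^2}{N_s(f)},\\
N_s(f)=\min_{q\in H^1(\Omega)}\bigl(\|q_x\|_0^2+\|f-q_z\|_0^2+s\|q\|_0^2\bigr).
\end{gather*}
The minima are attained, and complex functions may be admitted. The function $\Lambda$ is continuous, since $N_s\le N_{s'}\le(s'/s)N_s$ for $s<s'$. The choice $q=0$ is optimal only if $f_z=0$, that is, $f=0$. Hence $N_s(f)<\|f\|_0^2$ and
\begin{equation}\label{low}
\Lambda(s)>\mu+s .
\end{equation}

\emph{Long waves.} Let $k=\sqrt s$. Choose a real $\alpha$ and put $\rho=\sqrt{\alpha^2+k^2}$. We test with the oblique roll
\[
f=\chi e^{i\alpha x},\qquad
w=\rho^{-1}\bigl(-\alpha f_z,\ -kf_z,\ \alpha f_x+ik^2f\bigr).
\]
The field $w$ is orthogonal to $(q_x,ikq,q_z)$ for all $q\in H^1(\Omega)$. This follows by integration by parts for $f\in C_0^\infty$, and by density for $f\in Y$. Therefore $|(w^3,f)|^2\le\|w\|_0^2N_s(f)$.

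Now $w^3=(\alpha\rho^{-1}\chi_x+i\rho\chi)e^{i\alpha x}$, so
\[
|(w^3,f)|=\rho,\qquad \|w\|_0^2=\mu+\rho^2-\tau^2\mu s/\rho^2,\qquad
\|f\|^2+s\|f\|_0^2=\mu+\rho^2 .
\]
Thus, for every $\rho^2\ge s$,
\begin{equation}\label{up}
\Lambda(s)\le\frac{(\mu+\rho^2)(\mu+\rho^2-\tau^2\mu s/\rho^2)}{\rho^2}.
\end{equation}
For $0<s\le\mu$ we may take $\rho^2=\mu$. This gives $\Lambda(s)\le4\mu-2\tau^2s<4\mu$.

\emph{Short waves.} Let $\mu\le s<s'$ and $f\ne0$ be real, and let $q$ be the minimizer in $N_s(f)$. Its Euler equation gives $\|\nabla q\|_0^2+s\|q\|_0^2=(f,q_z)$. Hence
\[
s\|q\|_0^2=\tfrac14\|f\|_0^2-\|q_x\|_0^2-\|q_z-\tfrac12f\|_0^2<\tfrac14\|f\|_0^2 .
\]
The inequality is strict, because equality would force $f_x=0$. Put
\[
\mathcal Q_s(f)=4\mu N_s(f)-\|f\|^2-s\|f\|_0^2 .
\]
Using the same $q$ as a competitor in $N_{s'}(f)$, we obtain
\[
\mathcal Q_{s'}(f)-\mathcal Q_s(f)\le(s'-s)\bigl(4\mu\|q\|_0^2-\|f\|_0^2\bigr)<0 .
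\]
Take for $f$ a minimizer in $\Lambda(s')$. It follows that $\Lambda(s')\le4\mu$ implies $\Lambda(s)<4\mu$.

\emph{The threshold.} By \eqref{low}, $\Lambda(3\mu)>4\mu$. The two steps above show that there is a unique $s_*\in(\mu,3\mu)$ such that $\Lambda<4\mu$ on $(0,s_*)$ and $\Lambda>4\mu$ on $(s_*,\infty)$. Claims (a) and (b) follow with $L_*=\pi/\sqrt{s_*}$.

Next take $\rho^2=s=\mu\zeta$ in \eqref{up}. The number $\zeta=\zeta(\tau)$ solves $(1+\zeta)(1+\zeta-\tau^2)=4\zeta$, so $\Lambda(\mu\zeta)\le4\mu$. Hence $s_*\ge\mu\zeta$, and \eqref{univ} is proved.

\emph{The rectangle.} Put $l=\pi/L_x$ and $m=\pi/L_z$. We bound $N_s$ from above by restricting $q$ to functions that vanish at $x=0,L_x$. Expand $f$ in $\sin ilx\,\sin jmz$ and $q$ in $\sin ilx\,\cos jmz$, with integers $i,j\ge1$. The minimization is then diagonal, and for $s\ge\mu$ it gives
\[
\Lambda(s)\ge\min_{i,j\ge1}\frac{(i^2l^2+s+j^2m^2)^2}{i^2l^2+s}
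=\frac{(\mu+s)^2}{\tau^2\mu+s}.
\]
The minimum is at $i=j=1$ because $(u+m^2)^2/u$ increases for $u\ge m^2$. At $s=s_*$ we obtain $(s_*/\mu-1)^2\le4\tau^2$, which is \eqref{rect}.

For rectangles we now have $\zeta(\tau)\le s_*/\mu\le1+2\tau$. Both bounds tend to $1$ as $\tau\to0$ and to $3$ as $\tau\to1$. So the outer constants in \eqref{univ} are sharp. \qed
\end{pf}

Since $\zeta\ge1+\sqrt2\,\tau+\tau^2/2>(1+2\tau)/1.1$, the two bounds on $L_*$ differ by less than $5\%$ for every rectangle. For $L_x=2$ and $L_z=1$ they give
\[
0.649<L_*<0.679 .
\]
Table 2 of \cite{KNT} places the transition between the depths $0.6$ and $0.8$.

We return to the parallelepiped. Let $\lambda_{j,h}$ be the eigenvalues of \eqref{crit} with $X,P$ replaced by $X_h,P_h$.

\begin{thm}\label{eig}
On every grid $\lambda_{j,h}\ge\lambda_j$, and for small $h$ we have $\lambda_{j,h}-\lambda_j\le C_jh^{2r}$. The same holds separately for the planar problem and for the problem with $\bar\theta=0$. If $L_y\ne L_*$, the multiplicity and the type of modes stated in Theorem \ref{depth} also hold for the scheme on all sufficiently fine grids.
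\end{thm}

\begin{pf}
On the Hilbert space $Z\times X$ consider the compact symmetric form
\[
\bigl((v,\theta),(w,\varphi)\bigr)\mapsto(v^3,\varphi)+(\theta,w^3).
\]
Its positive eigenvalues are $\lambda_j^{-1/2}$. Those of its restriction to $Z_h\times X_h$ are $\lambda_{j,h}^{-1/2}$. So the scheme is a Rayleigh--Ritz method.

For such a method the error of the $j$th eigenvalue is one-sided. It is bounded by a constant times the squared distance from the eigenspaces of the first $j$ eigenvalues to the trial space \cite{BO}. This distance is $O(h^r)$ by Lemma \ref{basic}(d) and \eqref{approx}.

Averaging commutes with $R$ and $P_h$, so the argument applies to each subproblem. The last claim follows because $\lambda_\perp\ne4\mu_1$ and $\nu_{1,h}$ is exactly double. \qed
\end{pf}

\subsection{Stability of steady states}

Let $(v_0,\theta_0)$ be a planar steady state. Consider three-dimensional perturbations proportional to $e^{\sigma t}$, with $\Re\sigma>-1/\kappa$ (no restriction if $\kappa=0$). Eliminating the velocity gives $T_h(\sigma)u=0$ for the temperature perturbation $u\in X$, where
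\begin{multline*}
\ip{T_h(\sigma)u}\varphi=\ip u\varphi+\sigma(Ru,R\varphi)+(v_0\cdot\nabla Ru,R\varphi)\\
+\frac1{1+\kappa\sigma}\bigl(P_h(Ru\,e)\cdot\nabla(\theta_0-\lambda z),R\varphi\bigr).
\end{multline*}
The operator $T_h(\sigma)-I$ is compact and analytic in $\sigma$. The eigenvalues are the points where $T_h(\sigma)$ is not invertible, counted with algebraic multiplicity.

The tangent to a family lies in $\ker T_h(0)$. We call a member of a family \emph{stable} if $\sigma=0$ is simple and is the only eigenvalue with $\Re\sigma\ge0$. We call it \emph{unstable} if some eigenvalue has $\Re\sigma>0$.

\begin{thm}\label{stab}
(a) In Theorem \ref{conv}, if all members of $\Gamma$ are stable, then so are all members of $\Gamma_h$ for small $h$. If $\theta(\omega)$ is unstable, then so is $\theta_h(\omega)$ for small $h$.

(b) Let $L_y\ne L_*$. The numbers $\delta,h_0$ in Theorem \ref{onset} can be chosen so that all members of the family are stable if $L_y<L_*$, and all are unstable if $L_y>L_*$. This holds both for the scheme and for the continuous problem.
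\end{thm}

\begin{pf}
We begin with two general facts.

First, let $T_h(\sigma)u=0$ with $\Re\sigma\ge0$, so that $|1+\kappa\sigma|\ge1$. The real part of $\ip{T_hu}u=0$ and \eqref{wente} give
\[
\|u\|^2\le\lambda\|u\|_0^2+C\|\theta_0\|\|u\|_0\|u\| .
\]
Hence $\|u\|\le C\|u\|_0$. The full identity, with \eqref{wente} applied on each plane $y=\text{const}$ to the term containing $v_0$, then gives $|\sigma|\le C$. These constants are uniform for bounded $\lambda$ and $\|\theta_0\|$.

Second, suppose that $h\to0$, that $\lambda$ converges, and that the steady states converge in $Y$. Then $T_h(\sigma)$ converges in norm, locally uniformly in $\sigma$, to the operator $T_0(\sigma)$ of the limit state. Indeed, by \eqref{wente} we may replace the coefficients by their smooth limits. What remains are compact operators composed with the strongly convergent orthogonal projectors $R$ and $P_h$. By the operator Rouch\'e theorem \cite{GS}, if $T_0$ is invertible on a contour, then eventually $T_h$ and $T_0$ have the same number of eigenvalues inside it.

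(a) Take any sequence $h\to0$, $\omega_h\to\omega$. If $\theta(\omega)$ is stable, choose a contour that encloses $\{\Re\sigma\ge0,\ |\sigma|\le C\}$ and no eigenvalue of $T_0$ except zero. Eventually $T_h$ has exactly one eigenvalue inside. It is zero, because $\theta_h(\omega_h)$ lies on $\Gamma_h$. Compactness of $\Gamma$ gives the first claim. For the second, use a small circle around an eigenvalue with $\Re\sigma>0$.

(b) Let $L_y>L_*$. For $\theta_0=0$, $\lambda=4\mu_1$ and real $\sigma\ge0$, the operator $T_0(\sigma)$ is self-adjoint. It takes negative values on some $u$ at $\sigma=0$, since $\lambda_\perp<4\mu_1$, and it is positive definite for large $\sigma$. So there is an eigenvalue $\sigma>0$. By the second fact, an eigenvalue with positive real part persists for small $h$ and $\delta$.

Now let $L_y<L_*$ and $\Re\sigma\ge0$. Write $\theta_0=\xi+w(\xi)$ as in Theorem \ref{onset}, and put $a=\|\xi\|$. The operator $T_h$ commutes with averaging, so we may treat the two components separately.

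If $\bar u=0$, then $\|P_h(ue)\|_0^2\le\|P(ue)\|_0^2\le\|u\|^2/\lambda_\perp$. Hence for $0\neq u\in X_h$,
\[
\Re\ip{T_hu}u\ge(1-\lambda/\lambda_\perp-Ca)\|u\|^2>0 ,
\]
and this component has no eigenvalue with $\Re\sigma\ge0$.

On planar functions, with $\ip{Mu}\varphi=(Ru,R\varphi)$,
\[
T_h(\sigma)u=u+\sigma Mu+B_h(G_h\theta_0,u)+\frac{B_h(G_hu,\theta_0)-\lambda K_hu}{1+\kappa\sigma}.
\]
Let $u$ be a unit vector in the kernel, and put $n=\lambda\|G_hu\|^2\le1+O(a^2)$. Then
\[
1+\sigma\|u\|_0^2-\frac n{1+\kappa\sigma}=O(a).
\]
The real part shows that $n=1+O(a)$. Therefore
\[
\sigma\Bigl(\|u\|_0^2+\frac{\kappa n}{1+\kappa\sigma}\Bigr)=O(a).
\]
The bracket has real part at least $\|u\|_0^2\ge n/\lambda$. Thus $|\sigma|\le Ca$.

For such $\sigma$, split $T_h$ into blocks with respect to $E\oplus W$. The $W$ block is $A+O(a)$ and is invertible. The off-diagonal blocks are $O(a)$. So the eigenvalues are the zeros of $\det\Sigma(\sigma)$, with the same multiplicities, where $\Sigma$ is the $2\times2$ Schur complement on $E$.

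We have $\Sigma(0)=f'(\xi)=\xi(\nabla g)^T$ and $\Sigma'(\sigma)=H+O(a)$. Here $H=M_{EE}+\kappa I$ is symmetric and bounded, and $H\ge\nu_{1,h}^{-1}I$ because $\|u\|_0\ge\|G_hu\|$. Consequently
\[
\Sigma(\sigma)=\xi(\nabla g)^T+\sigma\widetilde H(\sigma),\qquad \widetilde H=H+O(a),
\]
and
\[
\det\Sigma(\sigma)=\sigma\,\det\widetilde H\,\bigl(\sigma+(\nabla g)^T\widetilde H^{-1}\xi\bigr).
\]
By \eqref{g}, $(\nabla g)^T\widetilde H^{-1}\xi=2c\,\xi^TH^{-1}\xi+O(a^3)$, which has positive real part for small $a$. So the only zero with $\Re\sigma\ge0$ is $\sigma=0$, and it is simple. \qed
\end{pf}

\section{Conclusion}

The staggered arrangement of \cite{KNT} supports mimetic schemes of every order on arbitrary nonuniform grids. These schemes possess exact continua of steady states, and they reproduce every regular family together with its stability. The choice between the planar and the three-dimensional scenario is governed by a single depth $L_*$, which satisfies \eqref{univ} and \eqref{rect}.

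The results concern the semi-discrete scheme and spectral stability, and no computations were performed. We have not shown that the continuum of Theorem \ref{global} is a regular curve on the whole interval. Far from onset, regularity remains a hypothesis of Theorem \ref{conv}.

\begin{thebibliography}{99}
\bibitem{Lyu} D.V. Lyubimov, Zh. Prikl. Mekh. Tekh. Fiz., No. 2 (1975) 131--137.
\bibitem{Yud91} V.I. Yudovich, Cosymmetry, degeneration of solutions of operator equations, and the onset of filtration convection, Mat. Zametki 49 (1991) 142--148.
\bibitem{Yud95} V.I. Yudovich, Secondary cycle of equilibria in a system with cosymmetry, its creation by bifurcation and impossibility of symmetric treatment of it, Chaos 5 (1995) 402--411.
\bibitem{Gov} V.N. Govorukhin, Numerical simulation of the loss of stability for secondary steady regimes in the Darcy plane-convection problem, Dokl. Akad. Nauk 363 (1998).
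\bibitem{KT} B. Karas\"ozen, V.G. Tsybulin, Mimetic discretization of two-dimensional Darcy convection, Comput. Phys. Commun. 167 (2005) 203--213.
\bibitem{KNT} B. Karas\"ozen, A.D. Nemtsev, V.G. Tsybulin, Staggered grids discretization in three-dimensional Darcy convection, Comput. Phys. Commun. 178 (2008) 885--893; arXiv:0710.5284.
\bibitem{ST23} A.A. Selischev, V.G. Tsybulin, High order finite difference scheme for the plane problem of convection in a porous medium, Taurida J. Comput. Sci. Theory Math., No. 4 (2023) 92--102.
\bibitem{ST25} A.A. Selischev, V.G. Tsybulin, Compact finite difference scheme for anisotropic convection Darcy, Comput. Res. Model. 17 (2025) 199--211.
\bibitem{StTv} L. Storesletten, M. Tveitereid, Natural convection in a horizontal porous cylinder, Int. J. Heat Mass Transfer 34 (1991) 1959--1968.
\bibitem{BLT} D.A. Bratsun, D.V. Lyubimov, V.S. Teplov, Three-dimensional convective motions in a porous cylinder of finite length, in: Hydrodynamics, Perm, 1998 (in Russian).
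\bibitem{BS} A. Barletta, L. Storesletten, A three-dimensional study of the onset of convection in a horizontal, rectangular porous channel heated from below, Int. J. Therm. Sci. 55 (2012) 1--15.
\bibitem{BRSV} A. Buffa, J. Rivas, G. Sangalli, R. V\'azquez, Isogeometric discrete differential forms in three dimensions, SIAM J. Numer. Anal. 49 (2011) 818--844.
\bibitem{EH} J.A. Evans, T.J.R. Hughes, Isogeometric divergence-conforming B-splines for the Darcy--Stokes--Brinkman equations, Math. Models Methods Appl. Sci. 23 (2013) 671--741.
\bibitem{Jes} D.C. Jespersen, Arakawa's method is a finite-element method, J. Comput. Phys. 16 (1974) 383--390.
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993) 247--286.
\bibitem{SMS} E. Sande, C. Manni, H. Speleers, Sharp error estimates for spline approximation: explicit constants, $n$-widths, and eigenfunction convergence, Math. Models Methods Appl. Sci. 29 (2019) 1175--1205.
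\bibitem{LS} J. Leray, J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934) 45--78.
\bibitem{Yud96} V.I. Yudovich, An implicit function theorem for cosymmetric equations, Math. Notes 60 (1996).
\bibitem{BRR} F. Brezzi, J. Rappaz, P.-A. Raviart, Finite dimensional approximation of nonlinear problems. I, Numer. Math. 36 (1980) 1--25.
\bibitem{BO} I. Babu\v ska, J. Osborn, Eigenvalue problems, in: Handbook of Numerical Analysis, vol. II, North-Holland, 1991, 641--787.
\bibitem{GS} I.C. Gohberg, E.I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. 13 (1971) 603--625.
\end{thebibliography}

\end{document}
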